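\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\k{\kappa}\def\l{\lambda}
\def\t{\theta}\def\ve{\varepsilon}\def\f{\frac}
\def\d{\mathrm{d}}\def\e{\mathrm{e}}\def\fm{\mathfrak{m}}
\def\la{\langle}\def\ra{\rangle}
\def\RR{\mathbb{R}}\def\BB{\mathbb{B}}\def\VV{\mathbb{V}}\def\sph{\mathbb{S}^{d-1}}
\def\CV{\mathcal{V}}\def\CH{\mathcal{H}}\def\CE{\mathcal{E}}\def\CK{\mathcal{K}}
\def\CS{\mathcal{S}}\def\CL{\mathcal{L}}
\def\proj{\operatorname{proj}}

\begin{document}

\title[Orthogonal series without parity restriction]
{Orthogonal structure and orthogonal series without parity restriction on a double cone or a hyperboloid}
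\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized Gegenbauer polynomials in and on a double cone or a hyperboloid, without assuming that they are even or odd in the axis direction. We determine exactly when they are eigenfunctions of a second order differential operator. On the double cone we give one addition formula for the whole space of orthogonal polynomials of a given degree. We then find the critical index for the $L^1$ and uniform convergence of the Ces\`aro means, on all four domains and for every integrable weight in the family. On the surfaces it equals $\frac{d-1}{2}+\max\{\beta,\gamma,0\}$. The same index holds on the unit ball for the weight $\|x\|^{2\beta}(1-\|x\|^2)^{\gamma-1/2}$, which corrects a value stated in the literature.
\end{abstract}

\maketitle

\section{Introduction}

Orthogonal expansions in several variables are best understood when the polynomials behave like spherical harmonics. Two properties account for this:
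\begin{enumerate}[\quad(I)]
\item the space $\CV_n$ of orthogonal polynomials of degree $n$ is an eigenspace of a second order differential operator that does not depend on $n$;
\item the reproducing kernel of $\CV_n$ satisfies an addition formula, that is, it is an integral of one polynomial, such as $Z_n^\l=\f{n+\l}{\l}C_n^\l$.
\end{enumerate}

Xu \cite{X21} investigated these properties on the surface and the solid
\begin{align*}
\VV_0^{d+1}&=\{(x,t)\in\RR^d\times\RR:\ \|x\|^2=t^2-\varrho^2\le 1\},\\
\VV^{d+1}&=\{(x,t)\in\RR^d\times\RR:\ \|x\|^2\le t^2-\varrho^2\le 1\},
\end{align*}
which are double cones for $\varrho=0$ and hyperboloids for $\varrho>0$. The weights are
\begin{align*}
w_{\b,\g}(t)&=|t|(t^2-\varrho^2)^{\b-\f12}(1+\varrho^2-t^2)^{\g-\f12},\\
W_{\b,\g,\mu}(x,t)&=w_{\b,\g}(t)(t^2-\varrho^2-\|x\|^2)^{\mu-\f12}.
\end{align*}
His main result concerns the polynomials that are even in $t$: they satisfy (I) for one value of $\b$, and (II) for a range of $\b$. On the cone the odd polynomials satisfy (I) for another value of $\b$, and (II) with another index $\l$. As an application, for $\b,\g\ge0$ the Ces\`aro $(C,\delta)$ means on the surface converge for even functions if $\delta>\b+\g+\f{d-1}2$, which is sharp for $\b=0$. For odd functions on the cone the condition is $\delta>\b+\g+\f{d+1}2$. Odd functions on the hyperboloid are not covered. Similar results hold on the solids. Later work on localized kernels \cite{X22}, domains of revolution \cite{X23} and heat kernels \cite{H} also treats one parity at a time. For recent families with (I) and (II) on other domains, see \cite{X26a,X26b}.

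The purpose of this paper is to remove the parity restriction. We prove that the cases of (I) found in \cite{X21} are the only ones; in particular, (I) never holds for the odd polynomials on a hyperboloid, as was suspected there. We show that (II) does hold for the whole of $\CV_n$ on the double cone, with the index $\l$ of the even polynomials. The measure in this formula changes sign, and it has to.

Most of our effort goes into summability. For all $\varrho\ge0$ and all integrable weights above, we prove that the $(C,\delta)$ means converge in $L^1$, or uniformly, for all functions if and only if $\delta>\delta_*$, where
\begin{equation}\label{eq:index}
\delta_*=\begin{cases}\f{d-1}2+\max\{\b,\g,0\}&\text{on }\VV_0^{d+1},\\[2pt]
\max\{\b+\mu+\f{d-1}2,\ \f d2+\mu_++\g_+\}&\text{on }\VV^{d+1},\end{cases}
\end{equation}
and $x_+=\max\{x,0\}$. Thus odd functions cost nothing extra, and $\b$ and $\g$ enter through a maximum instead of a sum. A similar effect is known for product weights on the sphere \cite{LX,DX}. Even for even functions, \eqref{eq:index} is smaller than the index of \cite{X21} on the surface whenever $\b,\g>0$. It also differs from an index claimed for the ball in \cite{X15a}; see Remark \ref{rem:ball}.

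The proof of \eqref{eq:index} does not use (II). It follows the $L^2$ method of finite propagation speed and spectral cluster bounds \cite{So,COSY}. The spectral operator is in general nonlocal in the angular variable, so that the method does not apply directly. We use instead that the radial kernels are band-limited functions of the angular degree. This rests on Schl\"afli's integral, a familiar tool on metric cones and for Aharonov--Bohm operators \cite{CT,MYZ,JZZ}. Necessity is proved by rescaling, in the spirit of \cite{KST}. We do not obtain a closed formula for the odd kernel on the hyperboloid, and we do not determine the critical index in $L^p$ for $1<p<\infty$.

Section 2 fixes a notation that covers the four domains. Properties (I) and (II) are discussed in Section 3 and the Ces\`aro means in Section 4. Appendix A contains the estimates for Jacobi polynomials with a varying parameter that Section 4 requires.

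\section{Preliminary}

Throughout, $d\ge2$. Constants $C$ and $c$ may depend on $d,\b,\g,\mu,\varrho,\delta$ and on fixed cutoff functions.

\subsection{Orthogonal polynomials}
Write $r=\sqrt{t^2-\varrho^2}$, $\bar r=\sqrt{1-r^2}$ and $x=r\xi$. For the surface, $\xi$ lies in $S=\sph$, with normalized surface measure $\sigma$; as in \cite{X21}, we integrate against $w_{\b,\g}(t)r^{d-1}\d t\,\d\sigma(\xi)$. For the solid, $\xi$ lies in $S=\BB^d$, and $\sigma$ is the probability measure with density $c(1-\|\xi\|^2)^{\mu-\f12}$. Define
$$
\begin{array}{l|ccc}
&\nu&b&q_0\\ \hline
\text{surface}&\f{d-2}2&\b+\f{d-2}2&d-2\\[2pt]
\text{solid}&\mu+\f{d-1}2&\b+\mu+\f{d-2}2&d-1+2\mu_+
\end{array}
$$
and
$$
a=\g-\tfrac12,\qquad \l=a+b+1,\qquad q=\max\{2b+1,\ q_0+1+2\g_+\}=2\delta_*.
$$
On each of the sheets $t>0$ and $t<0$, the measure is a constant multiple of
$$
r^{2b}\,\d\fm(r)\,\d\sigma(\xi),\qquad \d\fm(r)=r\bar r^{2a}\,\d r,\quad 0<r<1.
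$$
It is finite exactly when $\g,\mu>-\f12$ and $b>-1$, which we always assume.

Let $\CH_m$ be the space of orthogonal polynomials of degree $m$ on $S$, with reproducing kernel $H_m(\xi,\eta)$. Let $M$ be the operator that equals $m$ on $\CH_m$. Then $(M+\nu)^2$ is a second order differential operator on $S$ \cite[Section 2]{X21}. For $\tau>-1$, let
$$
\phi_k^\tau(r)=c_{k,\tau}\,r^\tau P_k^{(\tau,a)}(1-2r^2),\qquad k=0,1,2,\ldots,
$$
be normalized in $L^2(\fm)$, and put $\Lambda=\Lambda_{k,\tau}=2k+\tau+a+1$.

We have $\CV_n=\CV_n^E\oplus\CV_n^O$, according to the parity in $t$. By \cite[Sections 3 and 4]{X21}, the functions
\begin{equation}\label{eq:basis}
r^{-b}\phi_k^{m+b+\ve}(r)Y(\xi),\qquad Y\in\CH_m,\quad 2k+m+\ve=n,
\end{equation}
span $\CV_n^E$ on the upper sheet if $\ve=0$. If $\ve=1$ and $\varrho=0$, they span $\CV_n^O$. In both cases $\Lambda=n+\l$. If $\varrho>0$, then $\CV_n^O$ is spanned by
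\begin{equation}\label{eq:basisO}
t\,r^{-b}\tilde\phi_k^{\,m+b}(r)Y(\xi),\qquad Y\in\CH_m,\quad 2k+m+1=n,
\end{equation}
where the $\tilde\phi_k^\tau$ result from orthonormalizing $r^\tau,r^{\tau+2},\ldots$ in $L^2(t^2\d\fm)$.

\subsection{Multipliers}
Given orthogonal spaces with projections $\proj_n$ and kernels $P_n$, we write $G(N)=\sum_nG(n)\proj_n$. Its norm on $L^1$ and on $L^\infty$ is
$$
\|G(N)\|=\sup_{\mathbf x}\int\Big|\sum_nG(n)P_n(\mathbf x,\mathbf y)\Big|\,\d\mathbf y,
$$
where the integral is taken with respect to the underlying measure. We write $N_E$ and $N_O$ for the even and the odd spaces on the upper sheet, and $N$ for the spaces $\CV_n$. Splitting a function into its even and odd parts gives
\begin{equation}\label{eq:split}
\|G(N_E)\|\le\|G(N)\|\le\|G(N_E)\|+\|G(N_O)\|.
\end{equation}
The Ces\`aro means are $S_n^\delta=F_n(N)$, where $F_n(j)=\binom{n-j+\delta}{n-j}/\binom{n+\delta}{n}$ for $j\le n$ and $F_n(j)=0$ for $j>n$.

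\section{Spectral operator and addition formula}

\subsection{Differential operators}
Let $\mathsf Of(x,t)=\f12(f(x,t)-f(x,-t))$ and
$$
\mathcal D=\bar r^2\partial_r^2+\Big(\f{2b+1}r-(2\l+1)r\Big)\partial_r-\f{(M+b+\mathsf O)^2-b^2}{r^2}.
$$
By \eqref{eq:basis} and the Jacobi differential equation, $\mathcal Df=-n(n+2\l)f$ for all $f\in\CV_n$ if $\varrho=0$, and for all $f\in\CV_n^E$ if $\varrho>0$. This only rewrites the equations in \cite[Section 4]{X21}. The operator $\mathcal D$ is in general nonlocal, and the next theorem shows that this cannot be avoided.

We say that a sequence of spaces has property (I) if there is a linear differential operator $L$ of order at most two on the interior of the upper sheet, with arbitrary coefficients, such that $L=c_n$ on the $n$-th nonzero space and the numbers $c_n$ are not all equal.

\begin{thm}\label{thm:diff}
The spaces $\CV_n^E$ have property {\rm(I)} if and only if $b=\nu$. The spaces $\CV_n^O$ have it if and only if $\varrho=0$ and $b=\nu-1$. The spaces $\CV_n$ never have it.
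\end{thm}

\begin{proof}
In the two cases listed, $\mathcal D$ involves $M$ only through $(M+\nu)^2$, and we take $L=\mathcal D$.

Conversely, let $L$ be given. In the odd case we replace $L$ by $t^{-1}Lt$. Its eigenspaces are the even orthogonal polynomials for the measure multiplied by $t^2$. For $\varrho=0$ this is the even case with $b+1$ in place of $b$. Two cases therefore remain: the original measure, and the measure multiplied by $t^2$ with $\varrho>0$.

Let $w=x_1+ix_2$. Then $w^m$ and $w^m(r^2-A_m)$ are orthogonal polynomials of degrees $m$ and $m+2$. With $y=m+b+1$, beta integrals give, in the two cases,
$$
A_m=\f y{y+a+1}\qquad\text{and}\qquad A_m=\f{y(y+1+\vartheta)}{(y+a+2)(y+\vartheta)},\quad \vartheta=\f{\varrho^2(a+1)}{1+\varrho^2}.
$$
Both fractions are in lowest terms, since $0<\vartheta<a+1$.

As $L$ has order at most two, $c_m=w^{-m}Lw^m$ is a polynomial in $m$ of degree at most two. Moreover, for any smooth $g$ and at any point where $w\ne0$,
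\begin{equation}\label{eq:affine}
w^{-m}L(w^mg)-c_mg\quad\text{is an affine function of }m.
\end{equation}
For $g=r^2$ this expression is $(c_{m+2}-c_m)(r^2-A_m)$. The polynomial $c_{m+2}-c_m$ is affine and not zero. Hence $\ell(m)=(c_{m+2}-c_m)A_m$ is affine and not zero. This excludes the second formula for $A_m$. For the first it gives $\ell(m)=C(m+b+1)$ with $C\ne0$.

For $m\ge1$, applying the differential operator $(M+\nu)^2$ shows that $\bar ww^m-\f m{m+\nu}r^2w^{m-1}$ lies in $r^{m+1}\CH_{m+1}$. Consequently,
$$
L(\bar ww^m)=c_{m+1}\bar ww^m-\f{m\,\ell(m-1)}{m+\nu}\,w^{m-1}.
$$
Also $L\bar w=c_1\bar w$. By \eqref{eq:affine} with $g=\bar w$, the sequence $m(m+b)/(m+\nu)$, $m\ge1$, agrees with an affine function that vanishes at $m=0$. Thus $b=\nu$.

Finally, suppose that the spaces $\CV_n$ have property (I). Then $b=\nu$, and $c_n$ is a nonconstant polynomial in $n$. The spaces $\CV_n^O$ then have property (I) as well, which forces $b=\nu-1$, a contradiction.
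\end{proof}

\subsection{Addition formula on the double cone}
Let $\varrho=0$ and $\k=b-\nu$, so that $\k=\b$ on the surface and $\k=\b-\f12$ on the solid. In this subsection the measure on the cone has total mass one. Let $\Pi_\a$ be the probability measure $c(1-z^2)^{\a-\f12}\d z$ on $[-1,1]$, with $\Pi_{-1/2}$ the average of the point masses at $\pm1$. For points $(x,t)$ and $(y,s)$ of the cone, put
\begin{align*}
\zeta&=(1-u)\Big(\la x,y\ra+v_1\sqrt{t^2-\|x\|^2}\sqrt{s^2-\|y\|^2}\Big)+uzts+v_2\sqrt{1-t^2}\sqrt{1-s^2},\\
\d\omega_\k&=\f{u^{\k-1}(1-u)^\nu\,\d u}{B(\k,\nu+1)}\,\d\Pi_\k(z)\,\d\Pi_{\mu-\f12}(v_1)\,\d\Pi_{\g-\f12}(v_2),\qquad 0<u<1.
\end{align*}
On the surface the variable $v_1$ is absent. For $\k>0$ and $\g,\mu\ge0$, Theorems 5.1 and 5.5 of \cite{X21} state that
\begin{equation}\label{eq:Xu}
P_n^E=\int Z_n^\l(\zeta)\,\d\omega_\k,\qquad
P_n^O=\f{\l+1}{b+1}\,ts\int Z_{n-1}^{\l+1}(\zeta)\,\d\omega_{\k+1}.
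\end{equation}
We have omitted a factor $\operatorname{sign}(st)$ printed there, which cannot occur in a kernel even in $t$. On the solid, the exponent of $1-z^2$ is the one produced by the proof given there.

\begin{thm}\label{thm:add}
Let $\varrho=0$, $\k>0$ and $\g,\mu\ge0$. The reproducing kernel of $\CV_n$ is
\begin{equation}\label{eq:add}
P_n\big((x,t),(y,s)\big)=\int Z_n^\l(\zeta)\Big(1+\f{\k+1}{\k}\,z\Big)\d\omega_\k .
\end{equation}
For $\k=0$ the formula holds in the limit. The term containing $z$ is then integrated against $u^{-1}(1-u)^\nu\d u$, after the integration in $z$.
\end{thm}

\begin{proof}
Integration by parts gives $\int f(z)z\,\d\Pi_\k=\f1{2(\k+1)}\int f'\,\d\Pi_{\k+1}$. We also have $(Z_n^\l)'=2(\l+1)Z_{n-1}^{\l+1}$, $\partial_z\zeta=uts$, and $B(\k+1,\nu+1)=\f\k{b+1}B(\k,\nu+1)$. Hence
$$
\int Z_n^\l(\zeta)\,z\,\d\omega_\k=\f{\l+1}{\k+1}\cdot\f\k{b+1}\,ts\int Z_{n-1}^{\l+1}(\zeta)\,\d\omega_{\k+1}=\f\k{\k+1}P_n^O .
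$$
Adding $P_n^E$ proves \eqref{eq:add}. The limit exists because $\k B(\k,\nu+1)\to1$ and the integral in $z$ of $Z_n^\l(\zeta)z$ is $O(u)$.
\end{proof}

\begin{rem}
The extra factor resembles the factor $1+z$ in Dunkl's intertwining operator for $\mathbb Z_2$, but it changes sign. Take the points $(\xi,1)$ and $(\eta,-1)$, with distinct $\xi,\eta\in\sph$. Then $\zeta=1$ only at $(u,z)=(1,-1)$, where the factor equals $-1/\k$. Moreover $\int(1-\zeta)^{-\l-1}\d\omega_\k=\infty$, because $\l+1\ge\nu+\k+\f32$. The Poisson kernel
$$
\sum_n\rho^nP_n=\int\f{1-\rho^2}{(1-2\rho\zeta+\rho^2)^{\l+1}}\Big(1+\f{\k+1}\k z\Big)\d\omega_\k
$$
is therefore negative for $\rho$ near $1$. So, for $\k>0$, no Gegenbauer addition formula with a probability measure exists for $\CV_n$.
\end{rem}

\section{Ces\`aro summability in and on hyperboloids}

\begin{thm}\label{thm:main}
Let $\varrho\ge0$, $\g,\mu>-\f12$, $b>-1$ and $\delta\ge0$, and let $\delta_*$ be given by \eqref{eq:index}. On the surface and on the solid,
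\begin{equation}\label{eq:Leb}
\|S_n^\delta\|\le C\begin{cases}1,&\delta>\delta_*,\\ \log n,&\delta=\delta_*,\\ n^{\delta_*-\delta},&\delta<\delta_*,\end{cases}\qquad n\ge2.
\end{equation}
The means $S_n^\delta f$ converge to $f$ in $L^1$ for all $f\in L^1$, or uniformly for all continuous $f$, if and only if $\delta>\delta_*$. For $\delta\le\delta_*$, convergence fails in each norm for some $f$ that is even in $t$.
\end{thm}

Even functions on the surface are functions of $x\in\BB^d$, which gives the following.

\begin{cor}\label{cor:ball}
Let $\b>-\f d2$ and $\g>-\f12$. For the weight $\|x\|^{2\b}(1-\|x\|^2)^{\g-\f12}$ on $\BB^d$, the $(C,\delta)$ means converge in $L^1$, or uniformly, if and only if $\delta>\f{d-1}2+\max\{\b,\g,0\}$.
\end{cor}

\begin{rem}\label{rem:ball}
Theorem 3.6 of \cite{X15a} (arXiv version) gives $\delta>\b+\g+\f{d-1}2$ as necessary and sufficient for $\b,\g\ge0$, and an index expected in \cite[Section 3]{X15b} is modeled on it. The condition is sufficient, but by Corollary \ref{cor:ball} it is not necessary when $\b,\g>0$. The argument in \cite{X15a} evaluates the means at the origin. There they reduce to a generalized Gegenbauer series with parameters $\b+\f{d-1}2$ and $\g$. Such a series is summable once $\delta$ exceeds the larger of its two parameters \cite{LX,DX}; their sum is not needed.
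\end{rem}

The proof of Theorem \ref{thm:main} occupies the rest of this section.

\subsection{Two multiplier estimates}
Fix an integer $l\ge q+2$. Fix also a smooth function $\chi$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and let $\psi(x)=\chi(x)-\chi(2x)$. For $0\le p\le q$ and $h>0$, put
$$
\|G\|_{h,p}^2=\sum_{i=0}^lh^{1-2i}\int_0^\infty|G^{(i)}(x)|^2(1+hx)^p\,\d x.
$$

\begin{defn}
A sequence of orthogonal spaces satisfies $(T_p)$, respectively $(B_p)$, if for all Schwartz functions $G$ on $[0,\infty)$,
$$
(T_p)\quad\|G(N)\|^2\le C\sum_n|G(n)|^2(1+n)^p,\qquad
(B_p)\quad\|G(N)\|\le C\|G\|_{h,p},\quad 0<h\le1.
$$
\end{defn}

Let $\CS_h$ be the set of Schwartz functions on $\RR$ with Fourier transform supported in $[-h,h]$. Each $F\in\CS_h$ is reproduced by convolution with a Schwartz function at scale $1/h$. This gives Bernstein's inequality
\begin{equation}\label{eq:Bern}
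h^{-2i}\int_\RR|F^{(i)}|^2(1+h|x|)^p\,\d x\le C\int_\RR|F|^2(1+h|x|)^p\,\d x .
\end{equation}
We also use the elementary bound
\begin{equation}\label{eq:Sob}
|G(x)|^2\le Ch\int_x^{x+1/h}\big(|G|^2+h^{-2}|G'|^2\big).
\end{equation}
Together they show that, for $F\in\CS_h$, $h\le1$ and a fixed real $\l$,
\begin{equation}\label{eq:sample}
\sup|F|^2+h\sum_{n\ge0}|F(n+\l)|^2(1+hn)^p\le Ch\int_\RR|F|^2(1+h|x|)^p\,\d x.
\end{equation}

\begin{lem}\label{lem:even}
Assume $(T_p)$. Assume also that, for some real $\l$ and some $h_0>0$,
\begin{equation}\label{eq:E}
\|F(N+\l)\|^2\le Ch\int_\RR|F|^2(1+h|x|)^p\,\d x
\end{equation}
for all even $F\in\CS_h$ and all $h\le h_0$. Then $(B_p)$ holds.
\end{lem}

\begin{proof}
We may assume $h_0|\l|\le\f18$. For $h\ge h_0$, both \eqref{eq:E} and the inequality in $(B_p)$ follow from $(T_p)$, \eqref{eq:Sob} and \eqref{eq:Bern}. In particular, \eqref{eq:E} holds for all $h>0$.

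Let $h<h_0$, and suppose first that $G$ is constant on $[0,\f1{2h}]$. Extend $G$ to the left by that constant, and put $E(x)=G(|x|-\l)$. Then $E$ is an even Schwartz function and $E(n+\l)=G(n)$. Take a Littlewood--Paley decomposition $E=\sum_{j\ge0}E_j$, with even $E_j\in\CS_{2^jh}$. For $j\ge1$, $E_j$ is $(2^jh)^{-l}$ times the convolution of $E^{(l)}$ with an $L^1$-normalized Schwartz function at scale $(2^jh)^{-1}$. Thus
$$
h\int_\RR|E_j|^2(1+h|x|)^p\,\d x\le C2^{-2jl}\|G\|_{h,p}^2,\qquad j\ge0.
$$
By \eqref{eq:E}, $\|E_j(N+\l)\|^2\le C2^{j(p+1-2l)}\|G\|_{h,p}^2$. Summing the norms proves the inequality for such $G$.

For general $G$, write
$$
G=\big[G-(G-G(0))\chi(h\,\cdot)\big]+\sum_{j\ge0}G_j,\qquad G_j=(G-G(0))\,\psi(2^jh\,\cdot).
$$
The bracket is constant on $[0,1/h]$, and its norm is at most $C\|G\|_{h,p}$. The function $G_j$ vanishes on $[0,2^{-j-1}/h]$. Since $|G(x)-G(0)|\le\sqrt{hx}\,\|G\|_{h,p}$, we have $\|G_j\|_{2^jh,p}\le C2^{-j/2}\|G\|_{h,p}$. The cases already proved apply to each term, and the resulting series converges.
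\end{proof}

The sphere $\sph$ satisfies $(T_{d-2})$ by the Cauchy--Schwarz inequality, since $H_m(\xi,\xi)\le C(1+m)^{d-2}$. For even $F\in\CS_h$, finite propagation speed for the wave equation shows that the kernel of $F(M+\f{d-2}2)$ vanishes at distances greater than $h$. Therefore
$$
\|F(M+\tfrac{d-2}2)\|^2\le Ch^{d-1}\sum_m|F(m+\tfrac{d-2}2)|^2(1+m)^{d-2}.
$$
By \eqref{eq:sample} and Lemma \ref{lem:even}, the sphere satisfies $(B_{d-2})$.

\subsection{The double cone and even polynomials on the hyperboloid}

\begin{prop}\label{prop:lift}
If $S$ satisfies $(T_{q_0})$ and $(B_{q_0})$, then the spaces spanned by \eqref{eq:basis} satisfy $(T_q)$ and $(B_q)$, for $\ve=0$ and for $\ve=1$.
\end{prop}

\begin{proof}
Let $K_\tau(r,s)=\sum_kF(\Lambda_{k,\tau})\phi_k^\tau(r)\phi_k^\tau(s)$. The kernel of $F(N+\l)$ is
$$
(rs)^{-b}\sum_mK_{m+b+\ve}(r,s)H_m(\xi,\eta).
$$
Let $Q(r,s)$ be the norm of the multiplier $K_{M+b+\ve}(r,s)$ on $L^1(S)$. Then
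$$
\|F(N+\l)\|\le\sup_{0<r<1}\CL(r),\qquad \CL(r)=r^{-b}\int_0^1Q(r,s)s^b\,\d\fm(s).
$$
If $Q(r,\cdot)$ vanishes outside a set $I$, then
\begin{equation}\label{eq:CS}
\CL(r)^2\le V\,r^{-2b}\int_IQ(r,s)^2\,\d\fm(s),\qquad V=\int_Is^{2b}\,\d\fm(s).
\end{equation}
Write $\bar n=n+1$. By $(T_{q_0})$, Parseval's identity in $s$ and Corollary \ref{cor:cluster},
\begin{equation}\label{eq:Plan}
r^{-2b}\int_0^1Q^2\,\d\fm\le C\sum_n|F(n+\l)|^2\,\bar n^{2b+1}(1+\bar nr)^{q_0-2b}(\bar r+1/\bar n)^{-2\g}.
\end{equation}
The coefficient of $|F(n+\l)|^2$ is at most $C\bar n^q$, as one sees by considering $r\le\f12$ and $r\ge\f12$. Taking $I=(0,1)$ gives $(T_q)$.

It remains to verify \eqref{eq:E} with $p=q$. Let $F\in\CS_h$ be even and $h\le\f1{10}$. By Lemma \ref{lem:support}, we may take $I=\{s:|\arcsin s-\arcsin r|\le h\}$.

\emph{Case 1: $r\le4h$.} Here $V\le Ch^{2b+2}$, so \eqref{eq:CS} and \eqref{eq:Plan} give
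$$
\CL(r)^2\le Ch\sum_n|F(n+\l)|^2(h\bar n)^{2b+1}(1+\bar nr)^{q_0-2b}.
$$
The terms with $h\bar n\le1$ contribute at most $C\sup|F|^2$, since $2b+1>-1$. In the other terms the coefficient is at most $C(h\bar n)^{\max\{2b+1,q_0+1\}}$. Now \eqref{eq:sample} gives the required bound.

\emph{Case 2: $r>4h$.} Here $V\le Chr^{2b+1}(\bar r+h)^{2\g}$. Put $h'=2h/r$. By Lemma \ref{lem:support}, for $s\in I$ the function $\tau\mapsto K_\tau(r,s)$ extends to an even element of $\CS_{h'}$. By $(B_{q_0})$ and \eqref{eq:Bern},
$$
Q(r,s)^2\le Ch'\int_0^\infty|K_\tau(r,s)|^2(1+h'\tau)^{q_0}\,\d\tau,\qquad s\in I.
$$
Integrate in $s$ and use Parseval's identity. In the $k$-th term, change the variable from $\tau$ to $\Lambda=2k+\tau+a+1$. Lemma \ref{lem:cluster} then gives
$$
\int_IQ^2\,\d\fm\le Ch'\int_{a+1}^\infty|F(\Lambda)|^2\Lambda(\bar r+1/\Lambda)^{-2\g}(1+h\Lambda)^{q_0}\,\d\Lambda.
$$
Hence, by \eqref{eq:CS},
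$$
\CL(r)^2\le Ch\int_{a+1}^\infty|F(\Lambda)|^2\,h\Lambda\Big(\f{\bar r+h}{\bar r+1/\Lambda}\Big)^{2\g}(1+h\Lambda)^{q_0}\,\d\Lambda.
$$
The fraction lies between $1$ and $h\Lambda$. Since $2\g>-1$, the coefficient of $|F(\Lambda)|^2$ is at most $C(1+h\Lambda)^{q_0+1+2\g_+}$. This proves \eqref{eq:E}, and Lemma \ref{lem:even} applies.
\end{proof}

The hypothesis of the proposition holds for the sphere. The orthogonal polynomials on the ball are the functions \eqref{eq:basis} over the sphere, with $\ve=0$, $b=\f{d-2}2$ and $\mu$ in place of $\g$. The proposition thus gives $(T_p)$ and $(B_p)$ for the ball, with $p=d-1+2\mu_+$. This is the hypothesis for the solid. Consequently, on the surface and on the solid, $N_E$ satisfies $(T_q)$ and $(B_q)$, and so does $N_O$ when $\varrho=0$.

\subsection{Odd polynomials on the hyperboloid}
Let $0<h\le1$ and $x_0\ge0$. We call a smooth function $G$ an \emph{$(h,x_0)$-bump} if it is supported in $[x_0-1/h,x_0+1/h]$ and $|G^{(i)}|\le h^i$ for $i\le3l$.

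\begin{prop}\label{prop:bump}
For every $\varrho\ge0$ and every $(h,x_0)$-bump $G$,
$$
\|G(N_E)\|+\|G(N_O)\|\le C(1+hx_0)^{\delta_*}.
$$
\end{prop}

\begin{proof}
Since $\|G\|_{h,q}\le C(1+hx_0)^{\delta_*}$, only $N_O$ with $\varrho>0$ remains to be treated. Fix $m$ and omit the superscript $\tau=m+b$. Orthogonality gives
$$
t^2\tilde\phi_k=\a_k\phi_k+\a_k'\phi_{k+1},\qquad \phi_k=\a_k\tilde\phi_k+\a'_{k-1}\tilde\phi_{k-1},\qquad \a'_{-1}=0.
$$
Put $u_k=(\a_{k-1}')^2$. In the basis $\phi_k$, multiplication by $t^2$ is tridiagonal. Its diagonal entries are $J_k=\a_k^2+u_k\le1+\varrho^2$ and its off-diagonal entries are $\a_k\a_k'$. Let $\mathsf J$ and $\mathsf U$ multiply the function \eqref{eq:basis} with $\ve=0$ by $J_k$ and $u_k$, respectively.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:symbol}
\|\mathsf J\,\psi(N_E/R)\|+\|\mathsf U\,\psi(N_E/R)\|\le C,\qquad R\ge1.
\end{equation}
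We may assume that $R$ is large. With $c_k=(\a_{k-1}\a_{k-1}')^2$ and $\Lambda=\Lambda_{k,\tau}$, the three-term relation of the Jacobi polynomials gives
$$
J_k=\varrho^2+\f12+\f{\tau^2-a^2}{2(\Lambda^2-1)},\qquad c_k=\f{k(k+a)(k+\tau)(k+\tau+a)}{\Lambda(\Lambda-1)^2(\Lambda-2)}.
$$
Moreover $u_0=0$ and $u_k=c_k/(J_{k-1}-u_{k-1})$. For $\varrho=0$ this recursion has the solution $k(k+a)/(\Lambda(\Lambda-1))$. By induction, $u_k$ decreases as $\varrho$ increases. Thus $0\le u_k\le\f14+C/\Lambda$ for large $\Lambda$.

Write $2k+m=Rx$, $m=Ry$ and $\ell=\lfloor\sqrt R\rfloor$. For $0\le j\le\ell$, regard $c_{k-j}$ and $J_{k-j}$ as rational functions of $(x,y)$. On a small complex neighborhood $\Omega$ of $\{\f12\le x\le2,\ 0\le y\le x\}$, they differ by $O(R^{-1/2})$ from
$$
\tfrac1{16}(1-y^2/x^2)^2\qquad\text{and}\qquad\varrho^2+\tfrac12(1+y^2/x^2).
$$
Let $D=(1+\varrho^2)/4$. We can choose $\Omega$, independent of $R$, so that $|c_{k-j}|\le D^2$ and $|J_{k-j}|\ge2D+\varrho^2/4$ on $\Omega$. The maps $f_j(u)=c_{k-j}/(J_{k-j-1}-u)$, $0\le j<\ell$, then send the disc $|u|\le D$ into itself, with Lipschitz constant at most $\vartheta=D^2/(D+\varrho^2/4)^2<1$. Hence
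$$
U_R=f_0\circ\cdots\circ f_{\ell-1}(0)
$$
is holomorphic on $\Omega$ and bounded by $D$.

Now let $k,m\ge0$ be integers with $R/2\le2k+m\le2R$. If $k<\ell$, then $U_R=u_k$, because $c_0=0$. If $k\ge\ell$, then $u_k=f_0\circ\cdots\circ f_{\ell-1}(u_{k-\ell})$ and $0\le u_{k-\ell}\le D$. In both cases $|u_k-U_R|\le D\vartheta^\ell$. By the Cauchy--Schwarz argument that proved $(T_q)$, replacing $u_k$ by $U_R$ changes $\mathsf U\psi(N_E/R)$ by an operator of norm $O(R^C\vartheta^\ell)=O(1)$.

After multiplication by a fixed cutoff, $\psi(x)U_R(x,y)$ is a compactly supported smooth function on $\RR^2$. By Cauchy's estimates, each of its derivatives is bounded uniformly in $R$. Fourier inversion writes the corresponding operator as an integral of the products
$$
\e^{i\omega_1N_E/R}\chi(N_E/2R)\ \e^{i\omega_2M/R}\chi(M/2R)
$$
against a function of $\omega$ that decreases rapidly, uniformly in $R$. By $(B_q)$ and $(B_{q_0})$ with $h=1/R$, these products have norm at most $C(1+|\omega|)^{2l}$. This proves \eqref{eq:symbol} for $\mathsf U$. For $\mathsf J$, use $J_k$ itself in place of $U_R$.

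\emph{Step 2.} Let $T_G=t\,G(N_O)\,t$. Since $t$ is bounded above and below on the upper sheet, it suffices to estimate $T_G$. By \eqref{eq:basisO}, its kernel is
$$
(rs)^{-b}\sum_{k,m}G(2k+m+1)(\a_k\phi_k+\a_k'\phi_{k+1})(r)\,(\a_k\phi_k+\a_k'\phi_{k+1})(s)\,H_m(\xi,\eta).
$$
The proof of $(T_q)$, with Parseval's identity for the $\tilde\phi_k$, gives
\begin{equation}\label{eq:TG}
\|T_G\|^2\le C\sum_n|G(n)|^2(1+n)^q.
\end{equation}
Let $\Delta G(x)=G(x+2)-G(x)$, and define
$$
F(x)=\f12\sum_{i<l}(-\Delta/2)^iG(x+1),\qquad G_1=G-(-\Delta/2)^lG.
$$
Then $F(x)+F(x+2)=G_1(x+1)$. Since $|G-G_1|\le Ch^l$, \eqref{eq:TG} gives
$$
\|T_{G-G_1}\|^2\le Ch^{2l-q-1}(1+hx_0)^q\le C(1+hx_0)^q.
$$

For $n=2k+m$, the matrix of $T_{G_1}$ in the basis $\phi_k$ has diagonal entry $G_1(n+1)\a_k^2+G_1(n-1)u_k$. Its $(k,k+1)$ entry is $G_1(n+1)\a_k\a_k'$. Comparing entries, we find
$$
T_{G_1}=t^2F(N_E)+F(N_E)t^2+\mathsf J\,(\Delta F)(N_E)-\mathsf U\,(\Delta G_1)(N_E-1).
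$$
By $(B_q)$, the first two terms have norm at most $C(1+hx_0)^{\delta_*}$. Again by $(B_q)$, the operators $(\Delta F)(N_E)$ and $(\Delta G_1)(N_E-1)$ have norm at most $Ch(1+hx_0)^{\delta_*}$. Their multipliers are supported within $C/h$ of $x_0$, and so meet at most $C\log(2/h)$ dyadic blocks of positive integers. Apply \eqref{eq:symbol} on each block, and treat the rank one term $n=0$ separately. Since $h\log(2/h)\le C$, the proof is complete.
\end{proof}

\subsection{Proof of sufficiency}
Let $\Phi(x)=\Gamma(x+\delta+1)/\Gamma(x+1)$. Then $F_n(j)=\Phi(n-j)/\Phi(n)$ for $j\le n$, and $|\Phi^{(i)}(x)|\le C_ix^{\delta-i}$ for $x\ge\f12$. On the integers $0\le j<n$, $F_n$ is the sum of the functions
$$
\psi\big(2^{-i}(n-x)\big)\Phi(n-x)/\Phi(n),\qquad 1\le2^i\le2n.
$$
Each of them is $C(2^i/n)^\delta$ times a $(2^{-i-1},n)$-bump. The term $j=n$ comes from $Cn^{-\delta}$ times a $(1,n)$-bump. By \eqref{eq:split} and Proposition \ref{prop:bump},
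$$
\|S_n^\delta\|\le C\sum_{1\le2^i\le2n}(2^i/n)^{\delta-\delta_*},
$$
which is \eqref{eq:Leb}. Since polynomials are dense, convergence follows for $\delta>\delta_*$.

\subsection{Proof of necessity}
Boundedness of the means of one order implies boundedness for all higher orders. By the uniform boundedness principle, it therefore suffices to derive a contradiction from
\begin{equation}\label{eq:contra}
\sup_n\|F_n(N_E)\|<\infty,\qquad\delta=\delta_*.
\end{equation}
Let $j_\a(x)={}_0F_1(;\a+1;-x^2/4)$ be the normalized Bessel function. Put $\a=\delta_*-\f12\ge0$ and
$$
g(u)=\int_0^1(1-\rho)^\delta j_\a(\rho u)\rho^{2\a+1}\,\d\rho.
$$
We first show that \eqref{eq:contra} implies
\begin{equation}\label{eq:int}
\int_0^\infty|g(u)|u^{2\a+1}\,\d u<\infty.
\end{equation}
Comparing power series shows that, for fixed $a'>-1$ and fixed real $c$,
\begin{equation}\label{eq:MH}
{}_2F_1\big(-k,k+m+c;a'+1;v^2/n^2\big)-j_{a'}\big(2\sqrt{k(k+m)}\,v/n\big)\to0
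\end{equation}
as $n\to\infty$, uniformly for $0\le k,m\le n$ and bounded $v$. Let $K^{(n)}$ be the kernel of $F_n(N_E)$.

\emph{Case 1: $q=2b+1$.} Here $\a=b$. At $r=0$ only $m=0$ contributes to $K^{(n)}$, and by \eqref{eq:norm} the square of $r^{-b}\phi_k^b(r)$ at $r=0$ is asymptotic to $ck^{2b+1}$. Take $s=v/n$. By \eqref{eq:MH} and convergence of Riemann sums, $n^{-2b-2}K^{(n)}\to c\,g(v)$ with $c>0$. Fatou's lemma gives \eqref{eq:int}.

\emph{Case 2: $q=q_0+1+2\g_+$.} We choose a point $\xi_0\in S$ and a function $\t$ of $\eta\in S$.

On the sphere, and on the ball with $\mu\ge0$, take $\|\xi_0\|=1$ and $\t=\arccos\la\xi_0,\eta\ra$. Then $H_m(\xi_0,\eta)=Z_m^\nu(\cos\t)$ and $q_0=2\nu$. On the ball with $\mu<0$, take $\xi_0=0$ and $\t=\|\eta\|$. Then $H_m(0,\eta)$ vanishes for odd $m$, and it is a multiple of $P_{m/2}^{(\f{d-2}2,\mu-\f12)}(1-2\t^2)$ for even $m$; in this case we use only even $m$.

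Put $\a_0=\f{q_0-1}2$. In both cases the density of $\t$ under $\sigma$ is asymptotic to $c\t^{q_0}$ as $\t\to0$, and $H_m(\xi_0,\xi_0)\sim cm^{q_0}$. By \eqref{eq:MH}, for $\t=u/n$ and $m\le n$,
$$
H_m(\xi_0,\eta)/H_m(\xi_0,\xi_0)=j_{\a_0}(m\t)+o(1).
$$
For the radial factor, with $\tau=m+b$,
$$
\phi_k^\tau(r)=\phi_k^\tau(1)\,r^\tau\,{}_2F_1(-k,k+\tau+a+1;a+1;\bar r^2).
$$
By \eqref{eq:norm}, $\phi_k^\tau(1)^2\sim c(2k+m)(k(k+m))^a$ as $k\to\infty$, and $\phi_k^\tau(1)^2\le C(1+k)^a(1+k+m)^{a+1}$ for all $k$ and $m$.

Take $\bar r=v_0/n$, $\bar s=v/n$ and $\t=u/n$, and use the variables $x=m/n$ and $y=2\sqrt{k(k+m)}/n$. Then $(2k+m)/n=\sqrt{x^2+y^2}$. Since $a>-1$, the Riemann sums converge, and $n^{-q_0-2a-3}K^{(n)}$ tends to a positive multiple, independent of $v_0$, of
$$
\CK_{v_0}(u,v)=\int_0^\infty\!\!\int_0^\infty\big(1-\sqrt{x^2+y^2}\big)_+^\delta\,j_{\a_0}(xu)j_a(yv_0)j_a(yv)\,x^{q_0}y^{2a+1}\,\d x\,\d y.
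$$
By Fatou's lemma, $\iint|\CK_{v_0}(u,v)|u^{q_0}v^{2a+1}\d u\,\d v$ is bounded uniformly in $v_0\ge0$.

If $\g\ge0$, take $v_0=0$. If $\g<0$, put $v=v_0+w$ and let $v_0\to\infty$. The function $(vy)^{2a+1}j_a(yv_0)j_a(yv)$ is then bounded by $C(1+y^{2a+1})$. By the asymptotics of Bessel functions and the Riemann--Lebesgue lemma, it converges weakly to $c\cos(yw)=c\,j_{-1/2}(yw)$, and we apply Fatou's lemma once more. In both cases we conclude, with $a'=\g_+-\f12$, that
$$
\int_0^\infty\!\!\int_0^\infty\big(1-\sqrt{x^2+y^2}\big)_+^\delta\,j_{\a_0}(xu)j_{a'}(yv)\,x^{2\a_0+1}y^{2a'+1}\,\d x\,\d y
$$
is integrable against $u^{2\a_0+1}v^{2a'+1}\d u\,\d v$. We have $\a_0+a'+1=\a$. By Sonine's second finite integral \cite[\S12.13]{W}, the last display equals $c\,g(\sqrt{u^2+v^2})$. Polar coordinates give \eqref{eq:int}.

Finally, \eqref{eq:int} and Hankel inversion give
$$
(1-\rho)_+^\delta=c\int_0^\infty g(u)j_\a(\rho u)u^{2\a+1}\,\d u.
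$$
Take the $l$-th forward difference with step $h<\f12$ at $\rho=1-h$. On the left its absolute value is $h^\delta$. Since $|j_\a^{(i)}(x)|\le C_ix^{-\a-1/2}=C_ix^{-\delta}$, we obtain
$$
1\le C\int_0^\infty|g(u)|\,\f{\min\{1,hu\}^l}{(hu)^\delta}\,u^{2\a+1}\,\d u.
$$
As $l>\delta$, the right side tends to $0$ with $h$, by dominated convergence. This contradiction completes the proof of Theorem \ref{thm:main}. \qed

\appendix
\section{Jacobi polynomials with a varying parameter}

Here $a=\g-\f12>-1$ is fixed, $\tau>-1$, and $0<r,s<1$. With $\Lambda=\Lambda_{k,\tau}$,
\begin{equation}\label{eq:norm}
\phi_k^\tau(r)^2=\f{2\Lambda\,k!\,\Gamma(k+\tau+a+1)}{\Gamma(k+\tau+1)\Gamma(k+a+1)}\,r^{2\tau}P_k^{(\tau,a)}(1-2r^2)^2.
\end{equation}
For fixed $\tau$, \cite[(7.32.5)]{Sz} gives
\begin{equation}\label{eq:Sz}
\phi_k^\tau(r)^2\le C_\tau\,r^{2\tau}\big(r+\tfrac1{k+1}\big)^{-2\tau-1}\big(\bar r+\tfrac1{k+1}\big)^{-2\g}.
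\end{equation}
If $\tau\ge a_+$, then $|P_k^{(\tau,a)}|\le P_k^{(\tau,a)}(1)$ on $[-1,1]$ \cite[Theorem 7.32.1]{Sz}. Since $\Gamma(x+\tau)\le(x+\tau)^\tau\Gamma(x)$, it follows that
\begin{equation}\label{eq:small}
\phi_k^\tau(r)^2\le2\Lambda\,\f{((\Lambda+1)r)^{2\tau}}{\Gamma(\tau+1)^2},\qquad\tau\ge a_+.
\end{equation}

\subsection{The Poisson kernel}
Let $\CE_\tau(y)=\sum_k\e^{-y\Lambda_{k,\tau}}\phi_k^\tau(r)\phi_k^\tau(s)$ and $B=\bar r\bar s$. For $y>0$, Bailey's formula \cite{Ba} expresses $\CE_\tau$ through Appell's function $F_4$:
\begin{align*}
\CE_\tau(y)={}&\f{\Gamma(\tau+a+2)(rs)^\tau\sinh y}{2^{\tau+a}\Gamma(\tau+1)\Gamma(a+1)(\cosh y)^{\tau+a+2}}\\
&\times F_4\Big(\f{\tau+a+2}2,\f{\tau+a+3}2;\tau+1,a+1;\f{r^2s^2}{\cosh^2y},\f{B^2}{\cosh^2y}\Big).
\end{align*}
Termwise integration of the series of the modified Bessel functions shows that this equals
$$
B^{-a}\sinh y\int_0^\infty\e^{-x\cosh y}I_\tau(xrs)I_a(xB)\,x\,\d x.
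$$
We use Schl\"afli's integral \cite[\S6.22]{W},
$$
\pi I_\tau(x)=\int_0^\pi\e^{x\cos\t}\cos\tau\t\,\d\t-\sin\pi\tau\int_0^\infty\e^{-x\cosh\t-\tau\t}\,\d\t,
$$
and the Laplace transform \cite[\S13.2]{W},
$$
\Psi(A):=B^{-a}\int_0^\infty\e^{-xA}I_a(xB)\,x\,\d x=\f{A+aR}{R^3(A+R)^a},\qquad R=\sqrt{A-B}\sqrt{A+B}.
$$
The function $\Psi$ is holomorphic off $(-\infty,B]$. Since $|A+R|$ is comparable to $|A|+B$,
\begin{equation}\label{eq:Psi}
|\Psi(A)|\le C\sum_\pm|A\pm B|^{-3/2}(|A\pm B|+B)^{-\g}.
\end{equation}
In particular $\Psi(A)=O(|A|^{-a-2})$ at infinity. As $\tau+a+2>0$, we obtain
\begin{align}\label{eq:Poisson}
\CE_\tau(y)=\f{\sinh y}\pi\bigg[&\int_0^\pi\Psi(\cosh y-rs\cos\t)\cos\tau\t\,\d\t\\
&-\sin\pi\tau\int_0^\infty\Psi(\cosh y+rs\cosh\t)\,\e^{-\tau\t}\,\d\t\bigg].\notag
\end{align}
By analytic continuation this holds for $\operatorname{Re}y>0$ and $|\operatorname{Im}y|<\pi$.

\subsection{Sums along a level}

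\begin{lem}\label{lem:cluster}
Let $p\ge0$ be fixed. For all real $\Lambda\ge a+1$ and $0<h'\le1$,
$$
\sum(1+h'\tau)^p\phi_k^\tau(r)^2\le C\Lambda(\bar r+1/\Lambda)^{-2\g}(1+h'\Lambda r)^p,
$$
where the sum is over all $(k,\tau)$ with $\tau\ge0$ and $\Lambda_{k,\tau}=\Lambda$.
\end{lem}

\begin{proof}
Let $p=0$ first. All $\tau$ in the sum have the form $m+\tau_0$, with $m\ge0$ an integer and one $\tau_0\in[0,1)$. Put $s=r$, $\epsilon_0=1$ and $\epsilon_m=2$ for $m\ge1$. For $0<\rho<1$,
\begin{align*}
\sum_m\epsilon_m\rho^m\cos(m+\tau_0)\t&=\f{(1-\rho^2)\cos\tau_0\t-2\rho\sin\t\sin\tau_0\t}{1-2\rho\cos\t+\rho^2},\\
\sum_m\epsilon_m\rho^m\sin\pi(m+\tau_0)\,\e^{-(m+\tau_0)\t}&=\sin\pi\tau_0\,\e^{-\tau_0\t}\,\f{1-\rho\e^{-\t}}{1+\rho\e^{-\t}}.
\end{align*}
These functions are bounded in $L^1(0,\pi)$ and $L^1(0,\infty)$, respectively, uniformly in $\rho$ and $\tau_0$. By \eqref{eq:Poisson},
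$$
\sum_m\epsilon_m\rho^m\CE_{m+\tau_0}(y)=\sinh y\int_{-\infty}^{r^2}\Psi(\cosh y-x)\,\d\omega(x),
$$
where $\omega$ is a signed measure whose total variation is bounded by an absolute constant.

Put $y=\eta+iv$ with $\eta=1/(\Lambda+1)$. Multiply by $(1-|v|)\e^{i\Lambda v}$ and integrate over $|v|\le1$. The Fourier transform of $(1-|v|)_+$ is nonnegative and equals $1$ at the origin. Letting $\rho\to1$, we obtain
$$
\sum\phi_k^\tau(r)^2\le C\sup_{x\le r^2}\int_\Gamma|\Psi(A-x)|\,|\d A|,\qquad\Gamma=\{\cosh(\eta+iv):|v|\le1\}.
$$
The points $x\pm B$ lie in $(-\infty,1]$, and this half-line has distance at least $\eta^2/2$ from $\Gamma$. Since $\Gamma$ is an arc of an ellipse, its length inside any disc is at most $2\pi$ times the radius. By \eqref{eq:Psi} and $\g>-\f12$, the integral is at most
$$
C\sum_{j\ge0}(2^j\eta^2)^{-1/2}(2^j\eta^2+B)^{-\g}\le C\eta^{-1}(\eta^2+\bar r^2)^{-\g}.
$$
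This proves the case $p=0$.

For $p>0$, that case controls the terms with $\tau\le\max\{a,2\e(\Lambda+1)r\}$. Since $\tau\le\Lambda$, other terms occur only if $r\le1/(2\e)$. They satisfy $\phi_k^\tau(r)^2\le2\Lambda4^{-\tau}$ by \eqref{eq:small}, so they contribute at most $C\Lambda$.
\end{proof}

\begin{cor}\label{cor:cluster}
Let $b>-1$, $p\ge0$, $\ve\in\{0,1\}$ and $\bar n=n+1$. Then
$$
r^{-2b}\sum_{2k+m+\ve=n}(1+m)^p\phi_k^{m+b+\ve}(r)^2\le C\bar n^{2b+1}(1+\bar nr)^{p-2b}(\bar r+1/\bar n)^{-2\g}.
$$
\end{cor}

\begin{proof}
If $\bar nr\ge1$, use Lemma \ref{lem:cluster} with $h'=1$, and \eqref{eq:Sz} for the possible term with $\tau=b<0$. If $\bar nr\le1$, use \eqref{eq:small} for $\tau\ge a_+$ and \eqref{eq:Sz} for the finitely many other values of $\tau$. The sum is then at most $C\bar n(\bar nr)^{2b}$, and $\bar r+1/\bar n$ is comparable to $1$.
\end{proof}

\subsection{Support properties}

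\begin{lem}\label{lem:support}
Let $F\in\CS_h$ be even, $h\le\f1{10}$, and $K_\tau=\sum_kF(\Lambda_{k,\tau})\phi_k^\tau(r)\phi_k^\tau(s)$. Write $r=\sin\varphi$ and $s=\sin\varphi'$, with $0<\varphi,\varphi'<\f\pi2$.
\begin{enumerate}[\rm(i)]
\item If $|\varphi-\varphi'|>h$, then $K_\tau=0$ for all $\tau>-1$.
\item If $|\varphi-\varphi'|\le h$ and $r>4h$, then $\tau\mapsto K_\tau$, $\tau>-1$, is the restriction of an even function in $\CS_{2h/r}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $F(x)=\int_{-h}^hf(v)\e^{-ivx}\d v$, with $f$ smooth and even. Then
$$
K_\tau=\lim_{\eta\to0+}\int_{-h}^hf(v)\,\CE_\tau(\eta+iv)\,\d v.
$$
If $x$ is real and $x+B<\cos h$, then $\sinh y\,\Psi(\cosh y-x)$ is holomorphic and odd near the segment $i[-h,h]$. Its integral against $f$ therefore tends to zero.

In both (i) and (ii) we have $\varphi+\varphi'>h$, so that $B-rs=\cos(\varphi+\varphi')<\cos h$. By dominated convergence, the second integral in \eqref{eq:Poisson} contributes nothing to the limit. In case (i) we also have $rs\cos\t+B\le\cos(\varphi-\varphi')<\cos h$. The first integral then contributes nothing either, which proves (i).

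In case (ii), $K_\tau=\lim_{\eta\to0+}\f1\pi\int_0^\pi\CK_\eta(\t)\cos\tau\t\,\d\t$, where
$$
\CK_\eta(\t)=\int_{-h}^hf(v)\sinh y\,\Psi(\cosh y-rs\cos\t)\,\d v,\qquad y=\eta+iv.
$$
For integer $\tau$ the second term of \eqref{eq:Poisson} is absent. Hence the $j$-th Fourier coefficient of $\CK_\eta$ is $\sum_kF(\Lambda)\e^{-\eta\Lambda}\phi_k^{|j|}(r)\phi_k^{|j|}(s)$, with $\Lambda=\Lambda_{k,|j|}$. By Lemma \ref{lem:cluster}, these coefficients decrease rapidly, uniformly in $\eta$. So $\CK_\eta$ converges uniformly to a smooth, even, periodic function $\CK$.

By the observation above, $\CK(\t)=0$ unless $rs\cos\t+B\ge\cos h$. As $rs+B\le1$, this inequality forces $rs\sin^2\f\t2\le\sin^2\f h2$. Since $s\ge\f34r$, for $|\t|\le\pi$ it forces $|\t|\le2h/r<\f12$. Thus $K_\tau=\f1{2\pi}\int_{-2h/r}^{2h/r}\CK(\t)\e^{i\tau\t}\d\t$, which proves (ii).
\end{proof}

\end{document}
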